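\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ud}{\underline{\mathbf{d}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
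\newcommand{\sw}{\mathsf{w}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Frac}{Frac}

\title{Quantum multiplication by divisors in critical cohomology for arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 17B37. Secondary 16G20, 14L24}
\keywords{Critical cohomology, quantum multiplication, Casimir operators, shifted Yangians}

\begin{document}

\begin{abstract}
Cao, Okounkov, Zhou and Zhou expressed quantum multiplication by divisors on the critical cohomology of a symmetric quiver with potential in terms of Casimir operators, assuming that a specialization map is injective. This assumption holds in some families and fails in others. We prove their formula for every potential. To do so we compute the two-point Gromov--Witten cycle of any symmetric GIT quotient by a free action, and identify each Casimir operator with a single irreducible cycle. We also show that the shifted Yangian modules attached to pullback potentials are irreducible for every symmetric quiver with potential.
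\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Maulik and Okounkov \cite{MO} showed that quantum multiplication by a divisor on a Nakajima variety is a trigonometric Casimir operator for a Lie algebra built from stable envelopes. Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2,COZZ3} extended this theory to the critical cohomology
$$H^\sT(X,\sw)=H^*_\sT(X,\varphi_\sw\omega_X)$$
of the framed quiver varieties of a symmetric quiver $Q$ with potential $\sW$. The extension covers non-simply-laced Lie algebras, Lie superalgebras, and moduli spaces such as the Hilbert schemes of points on $\C^3$. They attach to $(Q,\sW)$ a Lie superalgebra $\mathfrak g_{Q,\sW}$ and shifted Yangians $\mathsf Y_\mu(Q,\sW)$. Their main enumerative result is the following; the notation is explained in \S\ref{sect quivers}.

\begin{Theorem}(\cite[Thms.~1.5, 1.6]{COZZ2})\label{thm COZZ}
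Let $X=\cM(\bv,\ud)$ be a quiver variety with $\mu=\bd_\Out-\bd_\In\leqslant0$. If the specialization map $\mathsf{sp}\colon H^\sT(X,\sw)\to H^\sT(X)$ is injective, then up to a scalar operator
\begin{equation}\label{equ main}
c_1(\lambda)\,\widetilde\star\;=\;c_1(\lambda)\cup\;
-\sum_{\substack{\alpha>0\\ \mu\cdot\alpha=0}}\alpha(\lambda)\frac{z^\alpha}{(-1)^{|\alpha|}-z^\alpha}\,\Cas_{\alpha,\mu}
-\sum_{\substack{\alpha>0\\ \mu\cdot\alpha\neq0}}(-1)^{|\alpha|}\alpha(\lambda)\,z^\alpha\,\Cas_{\alpha,\mu}.
\end{equation}
Here $\Cas_{\alpha,0}=\Cas_\alpha$ is the Casimir operator of $\mathfrak g_{Q,\sW}$ for the root $\alpha$, and $\Cas_{\alpha,\mu}$ is its shifted version.
\end{Theorem}

Without injectivity, \cite{COZZ2} gives \eqref{equ main} only on the image of $\mathsf{sp}$. The same hypothesis, together with a finiteness condition on the torus fixed critical locus, enters the known criterion for irreducibility of the $\mathsf Y_\mu(Q,\sW)$-modules \cite[Prop.~5.1]{Cao}.

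Injectivity has therefore been studied one family at a time. After localization it holds for the quivers of symmetrizable Kac--Moody algebras and of $\widehat{\mathfrak{gl}}_1$ \cite[Lem.~A.4]{COZZ2}. Cao \cite{Cao} proved it for generalized conifolds and, after localization, for dihedral subgroups of $SO(3,\C)$, and deduced irreducibility in these cases. He also showed that it fails for the tetrahedral, octahedral and icosahedral groups. It fails as well whenever $H^\sT(X,\sw)$ contains an odd class. Hence neither application can be obtained in general through specialization maps.

\subsection{Main results}

We show that the hypothesis is unnecessary in both applications.

\begin{Theorem}(Theorems \ref{thm sym}, \ref{thm antidom})\label{thm intro main}
Formula \eqref{equ main} holds for every symmetric quiver, every framing with $\mu\leqslant 0$, and every $\sT$-invariant framed potential.
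\end{Theorem}

We also determine the scalar term. For $\mu=0$ we obtain the formula for every generic stability condition, in the form anticipated in \cite[\S1.6]{COZZ2} (Corollary \ref{cor other stab}).

The proof shows that both sides of \eqref{equ main} are given by one algebraic cycle, which does not depend on the potential. On the enumerative side we can allow any gauge group. Let $R$ be a self-dual representation of a connected reductive group $\sG$, acting freely on the semistable locus of a character $\theta$. Let $\pi\colon X=R^{ss}/\sG\to X_0=R/\!\!/\sG$ be the natural map.

\begin{Theorem}(Proposition \ref{prop slice}, Theorem \ref{thm GW})\label{thm intro GW}
Along each Luna stratum $S\subset X_0$ with stabilizer of rank one, $\pi$ is transversally the contraction of $\Tot(\mathcal O(-1)^{\oplus n_S}\to\bP^{n_S-1})$. Let $\ell_S$ be the class of a line, and let $Z_S$ be the closure of $\pi^{-1}(S)\times_S\pi^{-1}(S)$. For every invariant function $\sw$, we have on $H^\sT(X,\sw)[\![z]\!]$
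$$c_1(\lambda)\star\;=\;c_1(\lambda)\cup\;+\sum_{S:\,n_S\geqslant2}\ell_S(\lambda)\,\frac{z^{\ell_S}}{1-(-1)^{n_S}z^{\ell_S}}\,[Z_S].$$
\end{Theorem}

For a symmetric quiver variety these strata are indexed by dimension vectors $\alpha$ of simple representations of $Q$. We write $Z_\alpha$ and $n_\alpha$ for the corresponding cycle and integer.

\begin{Theorem}(Theorem \ref{thm Cas})
For every potential, $\Cas_\alpha$ acts as $(-1)^{n_\alpha-1}[Z_\alpha]$ if $n_\alpha\geqslant2$, and as a scalar otherwise. In particular it acts on critical cohomology without localization.
\end{Theorem}

For irreducibility we remove both the injectivity and the finiteness hypothesis.

\begin{Theorem}(Theorem \ref{thm irr})
Let $(Q,\sW)$ be any symmetric quiver with potential, let $\mu=\bd_\Out-\bd_\In\leqslant0$, and let $\sw$ be the pullback of $\tr\sW$. Let $\sA^{\mathrm{fr}}$ be the framing torus. Then $\bigoplus_\bv H^{\sT\times\sA^{\mathrm{fr}}}(\cM(\bv,\ud),\sw)$ becomes an irreducible $\mathsf Y_\mu(Q,\sW)$-module over the fraction field of $H_{\sT\times\sA^{\mathrm{fr}}}(\mathrm{pt})$.
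\end{Theorem}

Several ideas come from earlier work. Computing a Gromov--Witten correspondence on the top-dimensional components of a Steinberg variety is the method of \cite{BMO,MO}. The smallness of $\pi$ for quivers, and the role of the components of $X\times_{X_0}X$ of dimension $\dim X-1$, are in \cite{COZZ2,COZZ3}. Our dimension estimate is of the kind used by Meinhardt and Reineke \cite{MR}. The local multiple cover formula is due to Lee, Lin and Wang \cite{LLW}, and the cycles $C_\alpha$ of \S\ref{sect Cas} are modelled on Nakajima's Hecke correspondences \cite{Nak}. The new steps are the reduction of both the Gromov--Witten cycle and the classical $r$-matrix to ordinary flops, the factorization of the $r$-matrix in \S\ref{sect Cas}, and the argument with corner blocks in \S\ref{sect irr}.

Theorem \ref{thm COZZ} is used only for the zero potential, and only to match one sign with the normalization of \cite{COZZ2}. We do not treat multiplication by classes of higher degree, or $K$-theory. Appendix \ref{app} gives an example with a nonzero quantum correction on the kernel of $\mathsf{sp}$.

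\section{Generalities on symmetric GIT quotients}\label{sect gen}

\subsection{Correspondences and critical cohomology}\label{sect corr}

Varieties are complex and coefficients are rational. For a torus $\sT$, let $\CH_k^\sT(Y)$ be the equivariant Chow group of dimension $k$ \cite{EG}. If $\dim Y\leqslant k$, then $\CH^\sT_j(Y)=0$ for $j>k$, and the $k$-dimensional components of $Y$ form a basis of $\CH_k^\sT(Y)$. The coefficient of a component can be computed non-equivariantly, in an \'etale neighbourhood of its general point.

Let $p_i\colon X_i\to B$ be proper equivariant maps from smooth varieties. A \textit{correspondence} from $X_1$ to $X_2$ is a class $c\in\CH^\sT_k(X_2\times_BX_1)$. Its \textit{degree} is $\dim X_1+\dim X_2-2k$, and its transpose is denoted by $c^t$. Degrees add under convolution.

A correspondence defines a morphism from $p_{1*}\omega_{X_1}$ to an even shift of $p_{2*}\omega_{X_2}$ \cite[\S8.6]{CG}. Let $\sw$ be an invariant function on $B$. Since $\varphi_\sw$ commutes with proper pushforward, we get an operator
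$$c\colon H^\sT(X_1,\sw)\to H^\sT(X_2,\sw).$$
This is the critical convolution of \cite{VV,COZZ1}. It respects composition, so an identity between correspondences holds on critical cohomology for every $\sw$.

It also respects external products, by the Thom--Sebastiani theorem \cite{Ma}. Over $\bF=\Frac H_\sT(\mathrm{pt})$, critical cohomology is finite-dimensional and satisfies the K\"unneth formula. The exchange of two factors obeys the Koszul sign rule for the cohomological degree, and we use this rule throughout. If $\sw$ has nonzero critical values, we sum the vanishing cycles over all critical values; this matters only for the K\"unneth formula.

\subsection{Slices and a dimension estimate}

Let $\sG$ be a connected reductive group, and let $R$ be a representation of $\sG\times\sT$ which is self-dual as a $\sG$-module. Let $\theta$ be a character of $\sG$ such that $R^{ss}$ is nonempty and $\sG$ acts freely on it. Then $X=R^{ss}/\sG$ is smooth, and $\pi\colon X\to X_0=R/\!\!/\sG$ is projective. We identify a character $\lambda$ of $\sG$ with its line bundle on $X$, with signs such that $\theta$ is ample.

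For $x\in X_0$, choose a point $r$ in the closed orbit over $x$. Its stabilizer $\sH$ is reductive, and the slice $N=R/\mathfrak g r$ is a self-dual $\sH$-module because $R$ and $\mathfrak g/\mathfrak h$ are. By Luna's theorem \cite{Lu}, the stacks $[R/\sG]$ and $[N/\sH]$ become isomorphic over a common \'etale neighbourhood of $x\in X_0$ and $0\in N/\!\!/\sH$. Semi-invariants commute with flat base change. Hence over this neighbourhood $\pi$ is identified with
\begin{equation}\label{equ slice}
N^{ss}/\sH\to N/\!\!/\sH,
\end{equation}
where stability is taken for $\theta|_\sH$. In particular $\sH$ acts freely on $N^{ss}$.

A \textit{stratum} of $X_0$ is a connected component of a locus on which the conjugacy class of $\sH$ is constant. There are finitely many strata, and they are smooth and $\sT$-invariant. The stratum $S$ through $x$ corresponds to $N^\sH$. We put $\rk S=\rk\sH$.

\begin{Proposition}\label{prop slice}
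\leavevmode
\begin{enumerate}
\item For $x\in S$ we have $\dim S+2\dim\pi^{-1}(x)\leqslant\dim X-\rk S$.
\item The map $\pi$ is surjective. There is a unique stratum of rank zero. It is open, and $\pi$ is an isomorphism over it.
\item If $\rk S=1$, there is an isomorphism $\ell_S\colon\C^*\to\sH$ with $\langle\theta,\ell_S\rangle>0$. The weight decomposition of the slice is $N=N_0\oplus N_1\oplus N_{-1}$, with $\dim N_{\pm1}=n_S\geqslant1$. Thus
\begin{equation}\label{equ flop}
N^{ss}/\sH=N_0\times\Tot\big(\mathcal O(-1)^{\oplus n_S}\to\bP^{n_S-1}\big).
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Suppose that the fibre is nonempty. It is the quotient by $\sH$ of the semistable part of the null cone of $N$. Let $\mathsf K\subset\sH$ be a maximal torus. By the Hilbert--Mumford criterion, the null cone is a finite union of sets $\sH\cdot N^{\sigma>0}$ with $\sigma$ a cocharacter of $\mathsf K$. We may take $\sigma$ generic, since a small perturbation only enlarges $N^{\sigma>0}$. Then $N^{\sigma>0}$ is preserved by a Borel subgroup of $\sH^\circ$, and by self-duality it has dimension $\frac12(\dim N-\dim N^{\mathsf K})$. Therefore
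$$\dim\pi^{-1}(x)\leqslant\tfrac12(\dim N-\dim N^{\mathsf K})+\tfrac12(\dim\sH-\rk\sH)-\dim\sH.$$
Now use $\dim X=\dim N-\dim\sH$ and $\dim S=\dim N^\sH\leqslant\dim N^{\mathsf K}$.

(2) If $\theta$ is trivial on $\sH^\circ$, then $0\in N$ is semistable, and so $\sH=1$. Hence a stratum of rank zero is open and $\pi$ is an isomorphism over it. There is at most one, as $X_0$ is irreducible. For general $x\in\pi(X)$ we have $\dim X\leqslant\dim S+\dim\pi^{-1}(x)$, and (1) forces $\rk S=0$. So $\pi$ is dominant, hence surjective.

(3) By the first sentence of (2), $\theta$ is nontrivial on $\sH^\circ$. Hence $\sH^\circ\cong\C^*$, and we choose the isomorphism $\ell_S$ on which $\theta$ is positive. Conjugation by $\sH$ preserves $\theta$, so $\sH^\circ$ is central. A vector of $N$ is semistable exactly when it has a nonzero component of positive weight, and such vectors exist by (2).

Let $k>0$ and $N_k\neq0$. Then $\sH$ acts freely on $N_k\setminus0$, while the $k$-th roots of unity act trivially. So $k=1$. Any $h\in\sH$ has an eigenvector in $N_1$, and some element of $h\sH^\circ$ fixes this vector. So $h\in\sH^\circ$. Self-duality gives the negative weights.
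\end{proof}

\subsection{Strata of rank one}

For a stratum $S$ of rank one, put $\ell_S(\lambda)=\langle\lambda,\ell_S\rangle$. The line bundle $\lambda$ restricts to $\mathcal O(\ell_S(\lambda))$ on \eqref{equ flop}. Define
$$Z_S=\overline{\pi^{-1}(S)\times_S\pi^{-1}(S)}\subset X\times_{X_0}X.$$
It is irreducible of dimension $\dim S+2n_S-2=\dim X-1$. So $[Z_S]$ is a correspondence of degree $2$.

\begin{Corollary}\label{cor support}
Let $B\subset X_0$ be a closed union of strata of positive rank. A correspondence of degree $2$ defined on $\pi^{-1}(B)\times_B\pi^{-1}(B)$ is a rational linear combination of the $[Z_S]$ with $S\subset B$. If $B=\overline S$ and $\rk S=1$, it is a multiple of $[Z_S]$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop slice}(1), the part of $X\times_{X_0}X$ over a stratum of rank $\rho$ has dimension at most $\dim X-\rho$. This gives the first claim. Near a stratum of rank one, the only other stratum is the open one. Hence all strata in $\overline S\setminus S$ have rank at least two.
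\end{proof}

\begin{Lemma}\label{lem scalar}
If $n_S=1$, then $[Z_S]$ is the class of the diagonal multiplied by a weight of $\sT$.
\end{Lemma}

\begin{proof}
In this case $Z_S$ is the divisor $\overline{\pi^{-1}(S)}$ of the diagonal. Let $x,y$ be coordinates on $N_1,N_{-1}$. The preimage of $S$ in $R$ is the union of two hypersurfaces $D_+$ and $D_-$, given on slices by $y=0$ and $x=0$. They are irreducible, since their fibres over $S$ are orbit closures. Their closures are cut out by irreducible homogeneous $(\sG\times\sT)$-semi-invariants $f_+$ and $f_-$. These have the $\sH$-weights of $y$ and $x$ respectively.

Symmetric powers of $R^*$ are self-dual. So there is a nonzero $\sG$-semi-invariant $g$ with the degree of $f_-$ and the inverse character. On a slice $g$ has the weight of $y$, hence is divisible by $y$. Thus $f_+$ divides $g$, and $\deg f_+\leqslant\deg f_-$. By symmetry the degrees agree. So $g$ is proportional to $f_+$, and $f_+f_-$ is $\sG$-invariant.

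Since $D_-$ is unstable, $f_-$ has no zeros on $R^{ss}$. Therefore $\overline{\pi^{-1}(S)}$ is the divisor of the $\sT$-eigenfunction $f_+f_-$ on $X$.
\end{proof}

\section{The two-point Gromov--Witten cycle}

\subsection{Quantum multiplication by divisors}

We record the class of a curve in $X$ by the linear function $\beta(\lambda)=\deg\lambda$ on characters of $\sG$. A complete connected curve maps to a point of $X_0$, so evaluation is a proper map
$$\ev\colon\overline M_{0,2}(X,\beta)\to X\times_{X_0}X.$$
The canonical bundle of $X$ is trivial by self-duality, so the virtual dimension is $\dim X-1$. Thus $\sQ_\beta=\ev_*[\overline M_{0,2}(X,\beta)]^{\mathrm{vir}}$ is a correspondence of degree $2$. As in \cite{COZZ2}, quantum multiplication by a divisor on $H^\sT(X,\sw)[\![z]\!]$ is the operator
$$c_1(\lambda)\star\;=\;c_1(\lambda)\cup\;+\sum_{\beta\neq0}\beta(\lambda)\,z^\beta\,\sQ_\beta.$$

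We need the following generalization of the Aspinwall--Morrison formula. Here $\varpi$ is the universal curve and $f$ is the universal map.

\begin{Lemma}(\cite[\S3]{LLW})\label{lem LLW}
For $n\geqslant2$ and $k\geqslant1$,
$$\int_{\overline M_{0,2}(\bP^{n-1},k)}\eu\big(R^1\varpi_*f^*\mathcal O(-1)^{\oplus n}\big)\,\ev_1^*[\mathrm{pt}]\,\ev_2^*[\mathrm{pt}]=\frac{(-1)^{n(k-1)}}{k}.$$
\end{Lemma}

\subsection{Reduction to ordinary flops}

\begin{Theorem}\label{thm GW}
For $\beta\neq0$, we have in $\CH^\sT(X\times_{X_0}X)$
$$\sQ_\beta=\sum_{(S,k)}\frac{(-1)^{n_S(k-1)}}{k}\,[Z_S].$$
The sum is over strata $S$ of rank one with $n_S\geqslant2$ and integers $k\geqslant1$ such that $k\ell_S=\beta$. Consequently, for every $\sw$,
\begin{equation}\label{equ GW}
c_1(\lambda)\star\;=\;c_1(\lambda)\cup\;+\sum_{S:\,n_S\geqslant2}\ell_S(\lambda)\,\frac{z^{\ell_S}}{1-(-1)^{n_S}z^{\ell_S}}\,[Z_S].
\end{equation}
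\end{Theorem}

\begin{proof}
Let $B\subset X_0$ be the locus where the fibres of $\pi$ have positive dimension. It is a closed union of strata of positive rank. Its strata of rank one are those with $n_S\geqslant2$. Every nonconstant stable map lies over $B$. By Corollary \ref{cor support}, $\sQ_\beta=\sum_{n_S\geqslant2}c_S[Z_S]$ with $c_S\in\Q$.

The moduli stack and its obstruction theory commute with \'etale base change on $X_0$. So $c_S$ can be computed on the model \eqref{equ flop}. There a nonconstant stable map lies in $\{\mathrm{pt}\}\times\bP^{n_S-1}$, and has class $k\ell_S$ if its degree is $k$. The moduli stack is $N_0\times\overline M_{0,2}(\bP^{n_S-1},k)$, and its virtual class is the Euler class in Lemma \ref{lem LLW}. By that lemma, its pushforward is $(-1)^{n_S(k-1)}/k$ times the fundamental class of $N_0\times\bP^{n_S-1}\times\bP^{n_S-1}$.

This proves the first formula. Summing over $k$ gives the second.
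\end{proof}

\section{Symmetric quivers with potentials}\label{sect quivers}

\subsection{Representations of quivers}

Let $Q$ be a symmetric quiver with Euler form $\chi$. For a framing $\ud=(\bd_\In,\bd_\Out)$, put
$$R(\bv,\ud)=\bigoplus_{a\in Q_1}\Hom(V_{t(a)},V_{h(a)})\oplus\bigoplus_{i\in Q_0}\big(\Hom(D_{\In,i},V_i)\oplus\Hom(V_i,D_{\Out,i})\big).$$
We denote the framing maps by $I\colon D_\In\to V$ and $J\colon V\to D_\Out$. The gauge group is $\sG=\prod_i\mathrm{GL}(V_i)$, and the flavor torus $\sT$ acts on the arrows and the framing spaces. We take $\theta=\prod_i\det_i$, so a representation is stable when the image of $I$ generates $V$. Let $\cM(\bv,\ud)$ and $\cM_0(\bv,\ud)$ be the stable and affine quotients. We write $\bd$ for the symmetric framing $(\bd,\bd)$.

A framed representation is a representation of a quiver with one more vertex $\infty$, of dimension one at $\infty$. A \textit{framed potential} is the sum of $\sW$ and a linear combination of cycles through $\infty$. We fix a $\sT$-invariant one and denote its trace by $\sw$. Put
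$$\cH_{\ud}=\bigoplus_\bv\cH_{\ud}(\bv),\qquad\cH_{\ud}(\bv)=H^\sT(\cM(\bv,\ud),\sw)\otimes\bF.$$

The results of \S\ref{sect gen} apply to every nonempty $\cM(\bv,\bd)$. By \cite{LP}, a point of $\cM_0(\bv,\bd)$ is a semisimple representation $M\oplus U$. Here $M$ is the simple summand that is nonzero at $\infty$, and $U$ is a semisimple representation of $Q$. The stabilizer is $\mathrm{Aut}(U)$, whose rank is the length of $U$.

Hence the strata of rank one are the nonempty sets among
$$S_\alpha=\{M\oplus U\mid U\text{ is simple of dimension vector }\alpha\}.$$
Indeed $S_\alpha$ is irreducible, being the image of an open subset of $\cM_0(\bv-\alpha,\bd)\times\cM_0(\alpha,0)$. Its invariants are
\begin{equation}\label{equ n}
\ell_{S_\alpha}=\alpha,\qquad n_\alpha=\dim\mathrm{Ext}^1(M,U)=\alpha\cdot\bd-\chi(\bv-\alpha,\alpha).
\end{equation}
We write $Z_\alpha=Z_{S_\alpha}$, and set $[Z_\alpha]=0$ if $S_\alpha$ is empty.

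The parity of $\alpha$ is $|\alpha|=\chi(\alpha,\alpha)\bmod2$. The \textit{modified product} $\widetilde\star$ is obtained from $\star$ by the substitution $z^\alpha\mapsto(-1)^{\alpha\cdot\bd_\In-\chi(\bv,\alpha)}z^\alpha$. For symmetric framing this sign is $(-1)^{n_\alpha+|\alpha|}$ by \eqref{equ n}. So \eqref{equ GW} becomes
\begin{equation}\label{equ modified}
c_1(\lambda)\,\widetilde\star\;=\;c_1(\lambda)\cup\;-\sum_{\alpha>0,\;n_\alpha\geqslant2}\alpha(\lambda)\,\frac{z^\alpha}{(-1)^{|\alpha|}-z^\alpha}\,(-1)^{n_\alpha-1}[Z_\alpha].
\end{equation}

\subsection{The classical $r$-matrix}\label{sect r}

Let $X=\cM(\bv,\bd_1+\bd_2)$. Its framed potential is $\sW$ plus the framing terms of both summands. Let $\sA=\C^*$ act with weight one on the second framing, and let $u$ be its equivariant parameter. Then
$$X^\sA=\bigsqcup_{\bv_1+\bv_2=\bv}\cM(\bv_1,\bd_1)\times\cM(\bv_2,\bd_2).$$
The normal bundle splits into parts $\cN_\pm$ of weights $\pm1$ and equal rank.

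Let $\Attr_\pm\subset X\times X^\sA$ be the set of pairs $(x,\lim_{t\to0}t^{\pm1}x)$. The two stable envelopes are the convolutions with $[\overline{\Attr}_\pm]$ \cite[Thm.~1.2]{COZZ3}. Let $\sS_\pm$ be their restrictions to the fixed locus. Invariant functions separate the $\sA$-fixed points of $X_0$, so
$$\sS_\pm\in\CH^\sT(X^\sA\times_{X_0}X^\sA)[u].$$
The $R$-matrix is $\sR=\sS_-^{-1}\sS_+$.

On the part of $\Attr_+$ that flows to the component $(\bv_1,\bv_2)$, the image of $I_2$ lies in a subrepresentation of dimension $\bv_2$. This is a closed condition. So the block of $\sS_+$ from $(\bv_1,\bv_2)$ to $(\bv_1+\alpha,\bv_2-\alpha)$ vanishes unless $\alpha\geqslant0$. Likewise that block of $\sS_-$ vanishes unless $\alpha\leqslant0$. The diagonal blocks are Euler classes, so we can write
$$\sS_\pm=\eu(\cN_\mp)\,\mathsf U_\pm$$
with $\mathsf U_\pm$ unipotent and triangular.

Fix $\alpha>0$ and two components
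$$F=\cM(\bv_1-\alpha,\bd_1)\times\cM(\bv_2,\bd_2),\qquad F'=\cM(\bv_1,\bd_1)\times\cM(\bv_2-\alpha,\bd_2).$$
Consider a fixed point whose two factors have semisimplifications $M_1\oplus U_1$ and $M_2\oplus U_2$. Its image in $X_0$ is the sum of $U=U_1\oplus U_2$ and the simple representation obtained by gluing $M_1$ and $M_2$ at $\infty$. This image determines, and is determined by, the triple $(M_1,M_2,U)$.

Let $Y_\alpha\subset F'\times_{X_0}F$ be the closure of the locus where $U$ is simple. On this locus $U$ has dimension $\alpha$. It belongs to the second factor of $F$ and to the first factor of $F'$. The triples that occur form an irreducible family, and the fibre over each is $\bP^{n_1-1}\times\bP^{n_2-1}$, where $n_i$ is the number \eqref{equ n} for $(\bv_i,\bd_i)$. So $Y_\alpha$ is irreducible or empty.

\begin{Lemma}\label{lem Y}
Every correspondence from $F$ to $F'$ over $X_0$ of degree less than $2$ is zero. Every one of degree $2$ is a multiple of $[Y_\alpha]$.
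\end{Lemma}

\begin{proof}
Let $Y$ be a component of $F'\times_{X_0}F$, with image $B\subset X_0$. Let $b=(M_1,M_2,U)$ be a general point of $B$, and let $\rho$ be the length of $U$. Then $\rho\geqslant1$ because $\alpha\neq0$.

There are finitely many points over $b$ in the affine quotient of $F$, given by splittings of $U$. They lie in strata of rank $\rho$. Since $b$ is general, these strata have dimension at least $\dim B$. Proposition \ref{prop slice}(1), applied to $F$, gives
$$\dim B+2\dim F_b\leqslant\dim F-\rho,$$
and the same holds for $F'$. Hence $2\dim Y\leqslant\dim F+\dim F'-2\rho$. If $\rho=1$, then $Y=Y_\alpha$.
\end{proof}

\begin{Proposition}\label{prop r}
We have $(-1)^{\rk\cN_+}\sR=1+\sr/u+O(u^{-2})$. For $\alpha>0$, the block of $\sr$ from $F$ to $F'$ is
$$\sr_\alpha=-[Y_\alpha].$$
\end{Proposition}

\begin{proof}
Let $2\nu$ be the codimension of $F'$. The part of $\Attr_+$ over $F$ has dimension $\frac12(\dim X+\dim F)$. So the coefficient of $u^k$ in the block of $\sS_+$ from $F$ to $F'$ has degree $2\nu-2k$. By Lemma \ref{lem Y}, this block equals
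$$\gamma\,u^{\nu-1}[Y_\alpha]+O(u^{\nu-2}),\qquad\gamma\in\Q.$$
On $F'$ we have $\eu(\cN_-)=(-u)^\nu+O(u^{\nu-1})$. Hence $\mathsf U_+=1+O(u^{-1})$, and the same holds for $\mathsf U_-$ by symmetry. Since
$$\sR=\mathsf U_-^{-1}\,\frac{\eu(\cN_-)}{\eu(\cN_+)}\,\mathsf U_+,$$
we obtain the stated expansion, with $\sr_\alpha=(-1)^\nu\gamma\,[Y_\alpha]$.

To compute $\gamma$, apply Luna's theorem for $\sG\times\sA$ at a triple $(M_1,M_2,U)$ with $U$ simple. This is an \'etale base change on $X_0/\!\!/\sA$, so it preserves attracting sets, their closures, and restriction to the fixed locus. The stabilizer is $\mathrm{Aut}(U)\times\sA$, where $\sA$ scales the second framing together with $M_2$. Apart from a trivial summand, which we suppress, the slice consists of vectors with the following components and weights:
$$\begin{array}{c|cccccc}
 &x_1\in\C^{n_1}&y_1\in\C^{n_1}&x_2\in\C^{n_2}&y_2\in\C^{n_2}&p\in\C^m&q\in\C^m\\\hline
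\mathrm{Aut}(U)&1&-1&1&-1&0&0\\
\sA&0&0&-1&1&1&-1
\end{array}$$
Stability means $(x_1,x_2)\neq0$. The fixed components are
$$F=\{x_1=y_1=p=q=0\},\qquad F'=\{x_2=y_2=p=q=0\},$$
so $\nu=n_2+m$.

Write $(x',y')$, with $x'\neq0$, for the coordinates on the second factor of $X\times F$. Then $\Attr_+$ is given by
$$y_1=0,\qquad q=0,\qquad x_2=c\,x',\qquad y'=c\,y_2\qquad(c\in\C^*).$$
Over the neighbourhood $\{x_1\neq0\}$ of $F'$, its closure is obtained by allowing $c=0$, and is smooth. It meets $F'\times F$ cleanly along $\{c=0,\ y_2=0,\ p=0\}=Y_\alpha$.

The excess bundle consists of the $x_2$-directions modulo $x'$ and the $q$-directions. It has rank $\nu-1$ and $\sA$-weight $-1$. The excess intersection formula gives $\gamma=(-1)^{\nu-1}$.
\end{proof}

\subsection{Casimir operators as cycles}\label{sect Cas}

Take two copies of the same framing $\bd$ and framed potential. Over $\bF$, the block
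$$\sr_\alpha\colon\cH_\bd(\bv-\alpha)\otimes\cH_\bd(\bv)\to\cH_\bd(\bv)\otimes\cH_\bd(\bv-\alpha)$$
is a finite sum $\sum_se_s\otimes f_s$ of tensor products of raising and lowering operators. Put
$$\mathsf m(\sr_\alpha)=\sum_se_sf_s\in\End\cH_\bd(\bv).$$

In \cite{COZZ2}, as in \cite{MO}, the Lie superalgebra is spanned by matrix elements of the classical $r$-matrix. The $\alpha$-block of that matrix is the canonical tensor of $\mathfrak g_\alpha\otimes\mathfrak g_{-\alpha}$, and $\Cas_\alpha$ is the product of its two factors. It is zero if $\alpha$ is not a root. The conventions of \cite{COZZ2} insert signs on the fixed components and shift the parity of $\cH_\bd(\bv)$, in ways that involve only dimension vectors. Therefore
\begin{equation}\label{equ Cas def}
\Cas_\alpha=\pm\,\mathsf m(\sr_\alpha)\quad\text{on }\cH_\bd(\bv),
\end{equation}
where the sign depends on $(Q,\bv,\bd,\alpha)$ but not on $\sT$ or the potential.

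The operation $\mathsf m$ uses a K\"unneth decomposition of localized critical cohomology, so it is not an operation on cycles. The next proof turns it into a convolution by factoring $\sr_\alpha$.

\begin{Proposition}\label{prop m}
For every potential, $\mathsf m(\sr_\alpha)=-[Z_\alpha]$ on $\cH_\bd(\bv)$.
\end{Proposition}

\begin{proof}
If $S_\alpha$ is empty, so is $Y_\alpha$, and both sides vanish. Otherwise choose a projective $\sT$-equivariant resolution $P\to\cM_0(\alpha,0)$ which is an isomorphism over the smooth locus of simple representations. Direct sum gives a proper map
$$\cM(\bv-\alpha,\bd)\times P\to\cM_0(\bv,\bd),$$
under which $\sw$ pulls back to $\sw\boxplus\tr\sW$. The preimage $O$ of $S_\alpha$ is the open set of pairs of simple representations, and $O\to S_\alpha$ is bijective. Put
$$C_\alpha=\overline{\pi^{-1}(S_\alpha)\times_{S_\alpha}O}\subset\cM(\bv,\bd)\times\big(\cM(\bv-\alpha,\bd)\times P\big).$$
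Over $O$ this is a $\bP^{n_\alpha-1}$-bundle. Since $\dim\cM(\bv,\bd)=\dim O+2n_\alpha-1$, the correspondence $[C_\alpha]$ has degree $1$. We claim that
\begin{equation}\label{equ factor}
[C_\alpha]\circ[C_\alpha]^t=[Z_\alpha],\qquad([C_\alpha]\boxtimes\id)\circ(\id\boxtimes[C_\alpha]^t)=[Y_\alpha].
\end{equation}
In the second identity the middle space is $\cM(\bv-\alpha,\bd)\times P\times\cM(\bv-\alpha,\bd)$.

Both compositions have degree $2$, and the first lies over $\overline{S}_\alpha$. By Corollary \ref{cor support} and Lemma \ref{lem Y}, they are multiples of the right-hand sides. The multiples can be computed where $U$ is simple. There both correspondences are smooth over an open subset of the middle space. Their fibre product over it is thus a transverse intersection, and it maps bijectively to a dense open subset of $Z_\alpha$, respectively $Y_\alpha$. So both multiples are $1$, which proves \eqref{equ factor}.

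Let $\mathcal P=H^\sT(P,\tr\sW)\otimes\bF$. The cycles $C_\alpha$ and $C_\alpha^t$ give even operators
$$e\colon\cH_\bd(\bv-\alpha)\otimes\mathcal P\to\cH_\bd(\bv),\qquad f\colon\cH_\bd(\bv)\to\mathcal P\otimes\cH_\bd(\bv-\alpha).$$
Choose a basis $p_s$ of $\mathcal P$ whose elements are even or odd. Define
$$f(y)=\sum_sp_s\otimes f_s(y),\qquad e_s(x)=(-1)^{\deg p_s\deg x}\,e(x\otimes p_s).$$
Proposition \ref{prop r} and the second identity of \eqref{equ factor} give $\sr_\alpha=-\sum_se_s\otimes f_s$. Let $\tau$ be the exchange of $\mathcal P$ and $\cH_\bd(\bv-\alpha)$. Then $\sum_se_sf_s=e\circ\tau\circ f$, which is $[Z_\alpha]$ by the first identity.
\end{proof}

\begin{Theorem}\label{thm Cas}
For every potential, $\Cas_\alpha=(-1)^{n_\alpha-1}[Z_\alpha]$ on $\cH_\bd(\bv)$ if $n_\alpha\geqslant2$. Otherwise $\Cas_\alpha$ is multiplication by a weight of $\sT$, possibly zero.
\end{Theorem}

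\begin{proof}
By \eqref{equ Cas def} and Proposition \ref{prop m}, $\Cas_\alpha=\eta_\alpha[Z_\alpha]$ for a sign $\eta_\alpha$ independent of $\sT$ and the potential. Lemma \ref{lem scalar} gives the second claim. It remains to find $\eta_\alpha$ when $S_\alpha$ is nonempty and $n=n_\alpha\geqslant2$. For this we take the zero potential, and a torus $\sT$ containing the scaling of all arrows.

We first check that $[Z_\alpha]$ is not a scalar operator. It kills $1$, because $Z_\alpha\to X$ has positive-dimensional fibres. On the other hand,
$$\pi_*\Big(c_1(\theta)^{n-1}\cup[Z_\alpha]\big(c_1(\theta)^{n-1}\big)\Big)=\alpha(\theta)^{2n-2}\,[\overline S_\alpha].$$
Indeed the left side comes from a top-dimensional class on $\overline S_\alpha$, so it can be computed on a general fibre. The class $[\overline S_\alpha]$ is nonzero after localization, since $\overline S_\alpha$ is a cone with positive weights.

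For the zero potential $\mathsf{sp}$ is the identity, so Theorem \ref{thm COZZ} applies. Compare it with \eqref{equ modified} for $\lambda=\theta$. The series $z^\alpha/((-1)^{|\alpha|}-z^\alpha)$ have distinct lowest terms, so they are linearly independent. Hence $(\eta_\alpha-(-1)^{n-1})[Z_\alpha]$ is a scalar operator, and $\eta_\alpha=(-1)^{n-1}$.
\end{proof}

\subsection{The divisor formula}

Theorem \ref{thm Cas} lets $\Cas_\alpha$ act on critical cohomology without localization. Together with \eqref{equ modified}, it gives:

\begin{Theorem}\label{thm sym}
For every framed potential, we have on $H^\sT(\cM(\bv,\bd),\sw)[\![z]\!]$
$$c_1(\lambda)\,\widetilde\star\;=\;c_1(\lambda)\cup\;-\sum_{\alpha>0,\;n_\alpha\geqslant2}\alpha(\lambda)\,\frac{z^\alpha}{(-1)^{|\alpha|}-z^\alpha}\,\Cas_\alpha.$$
The omitted terms are scalars, so \eqref{equ main} holds for $\mu=0$.
\end{Theorem}

Now let $\theta'$ be another character for which $\sG$ acts freely on the semistable locus, and let $\pi'\colon X'\to X_0$ be the quotient. Let $\Phi\subset X'\times_{X_0}X$ be the closure of the part over the open stratum.

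\begin{Corollary}\label{cor other stab}
The correspondence $[\Phi]$ is an isomorphism $H^\sT(X,\sw)\cong H^\sT(X',\sw)$. Transport $\Cas_\alpha$ along it, and put $\Cas_{-\alpha}=\Cas_\alpha$ (normal ordering). Then on $X'$, up to a scalar operator,
$$c_1(\lambda)\,\widetilde\star\;=\;c_1(\lambda)\cup\;-\sum_{\alpha(\theta')>0}\alpha(\lambda)\,\frac{z^\alpha}{(-1)^{|\alpha|}-z^\alpha}\,\Cas_\alpha,$$
where $\alpha$ ranges over positive and negative roots.
\end{Corollary}

\begin{proof}
The compositions $[\Phi]^t\circ[\Phi]$ and $[\Phi]\circ[\Phi]^t$ have degree $0$. By Proposition \ref{prop slice} they are multiples of the diagonal, and the multiples are $1$ on the open stratum.

The estimate in the proof of Corollary \ref{cor support} applies equally to $X'\times_{X_0}X$. So $[\Phi]\circ[Z_\alpha]$ and $[Z'_\alpha]\circ[\Phi]$ are multiples of one irreducible cycle. If $\alpha(\theta')>0$, then $X=X'$ near $S_\alpha$ and the multiples agree. Otherwise, exchanging $N_1$ and $N_{-1}$ in the slice exchanges $X$ and $X'$. Followed by transposition, this takes one composition to the other, so the multiples agree again.

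Thus $[\Phi]$ intertwines $[Z_\alpha]$ and $[Z'_\alpha]$. Now apply \eqref{equ GW} to $X'$, where $\ell_{S_\alpha}$ is whichever of $\pm\alpha$ is positive on $\theta'$.
\end{proof}

\subsection{Antidominant framings}

Let $X_\mu=\cM(\bv,\ud)$ with $\mu=\bd_\Out-\bd_\In\leqslant0$, equipped with any framed potential. Stability does not involve $J$. So the symmetric variety $X=\cM(\bv,\bd_\In)$ is the total space of the bundle
$$\mathcal E=\bigoplus_i(\mathcal V_i^\vee)^{\oplus(-\mu_i)}$$
over $X_\mu$, where the $\mathcal V_i$ are the tautological bundles. Pull back $\sw$ to $X$, and let $\C^*$ scale the fibres with equivariant weight $s$. Restriction to the zero section gives
$$H^{\sT\times\C^*}(X,\sw)\cong H^\sT(X_\mu,\sw)[s].$$
The \textit{shifted Casimir operator} $\Cas_{\alpha,\mu}$ is the coefficient of $s^{-\mu\cdot\alpha}$ in $\Cas_\alpha$.

\begin{Theorem}\label{thm antidom}
Formula \eqref{equ main} holds on $H^\sT(X_\mu,\sw)[\![z]\!]$ for every framed potential. It holds with no scalar term if both sums are restricted to $n_\alpha\geqslant2$, where $n_\alpha$ is computed for $X$.
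\end{Theorem}

\begin{proof}
The $\C^*$-fixed locus of $\overline M_{0,2}(X,\beta)$ is $\overline M_{0,2}(X_\mu,\beta)$. Its virtual normal bundle is $R\varpi_*f^*\mathcal E$, of rank $\rk\mathcal E+\mu\cdot\beta$. By virtual localization \cite{GP}, $\sQ^X_\beta$ acts on $H^\sT(X_\mu,\sw)[s]$ as
$$\eu(\mathcal E)\circ\ev_*\frac{[\overline M_{0,2}(X_\mu,\beta)]^{\mathrm{vir}}}{\eu(R\varpi_*f^*\mathcal E)}=s^{-\mu\cdot\beta}\,\sQ_\beta^{X_\mu}+(\text{lower powers of }s).$$
By Theorem \ref{thm GW} and induction on $\alpha$, the operator $[Z_\alpha]$ therefore has degree at most $-\mu\cdot\alpha$ in $s$ whenever $n_\alpha\geqslant2$.

In the $z^\beta$-term of Theorem \ref{thm sym}, take the coefficient of $s^{-\mu\cdot\beta}$. The left side gives the $z^\beta$-term of the modified product of $X_\mu$. On the right side, a vector $\alpha$ with $\mu\cdot\alpha=0$ contributes its whole series. A vector with $\mu\cdot\alpha<0$ contributes only for $\beta=\alpha$, by the degree bound, and its contribution is $-(-1)^{|\alpha|}\alpha(\lambda)z^\alpha\Cas_{\alpha,\mu}$.

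This proves the second claim. The remaining terms of \eqref{equ main} are scalars by Theorem \ref{thm Cas}.
\end{proof}

\section{Irreducibility of shifted Yangian modules}\label{sect irr}

\subsection{$R$-matrices for antidominant framings}

Let $\ud$ be a framing with $\mu=\bd_\Out-\bd_\In\leqslant0$, and let $\sw$ be the pullback of $\tr\sW$. Let $\sA^{\mathrm{fr}}$ be a maximal torus of $\prod_i\mathrm{GL}(D_{\In,i})\times\mathrm{GL}(D_{\Out,i})$. In this section, the field $\bF$ and the space $\cH=\cH_{\ud}$ are formed with $\sT\times\sA^{\mathrm{fr}}$.

The algebra $\mathsf Y_\mu(Q,\sW)$ is generated by the coefficients of matrix elements of $R$-matrices, taken over all auxiliary framing data \cite[\S1.2, \S4]{COZZ2}. This definition makes sense for any $(Q,\sW)$.

We use a single auxiliary space $\cH'$. It has the symmetric framing $\ud_1=(\bd_\In,\bd_\In)$ and the pullback potential. Both of its framing spaces are copies of the $(\sT\times\sA^{\mathrm{fr}})$-module $D_\In$, and one more parameter $s$ scales the outgoing copy. Specializing the auxiliary framing parameters in this way only takes $\bF$-linear combinations of generators. We put $\ud_2=\ud$, let $\sA$ scale the second framing as before, and extend scalars to $\bF(s,u)$.

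The $R$-matrix on $\cH'\otimes\cH$ is again $\sR=\sS_-^{-1}\sS_+$, up to signs on the fixed components which play no role below. Now $\sS_\pm$ is the restriction to the fixed locus of the Hall envelope \cite[Def.~9.4]{COZZ1}. The Hall envelope is the composition of the interpolation maps $\Psi_1\otimes\Psi_2$, the Hall product, and restriction to the stable locus. About $\Psi_k$ we need only one fact: it extends classes from $\cM(\bv,\ud_k)$ to the stack $[R(\bv,\ud_k)/\sG]$ \cite[\S2.2]{Cao}.

The Hall product is supported on the closed condition used in \S\ref{sect r}. So $\sS_+$ and $\sS_-$ are block triangular in the same opposite senses, with invertible diagonal blocks $\eu(\cN_\mp)$.

\subsection{The corner blocks}

Write $|0\rangle$ for the generator in dimension vector zero.

\begin{Proposition}\label{prop corner}
For every $\bv$, the following blocks are invertible over $\bF(s,u)$:
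\begin{enumerate}
\item the block of $\sR$ from $|0\rangle\otimes\cH(\bv)$ to $\cH'(\bv)\otimes|0\rangle$;
\item the block of $\sR^{-1}$ from $\cH'(\bv)\otimes|0\rangle$ to $|0\rangle\otimes\cH(\bv)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The only nonzero block of $\sS_-$, and hence of $\sS_-^{-1}$, with target $(\bv,0)$ is the diagonal one. So block (1) is an invertible operator times the block of $\sS_+$ from $(0,\bv)$ to $(\bv,0)$. In the same way, $\sR^{-1}=\sS_+^{-1}\sS_-$ reduces (2) to the block of $\sS_-$ from $(\bv,0)$ to $(0,\bv)$.

The potential does not involve the framing. So pullback identifies the critical cohomology of every framed stack with that of the unframed stack $\mathfrak X_\bv$. Let $\kappa_k$ be the pullback along $\cM(\bv,\ud_k)\to\mathfrak X_\bv$. Then $\kappa_k\Psi_k=\id$.

On the component $(0,\bv)$, the Hall product for $\sS_+$ is pullback along the map forgetting $I_1$, followed by pushforward along the inclusion of $\{J_1=0\}$. The case of $\sS_-$ on $(\bv,0)$ is symmetric. The two blocks are therefore
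$$\eu\big(\Hom(\mathcal V,D_{1,\Out})\big)\circ\kappa_1\Psi_2\qquad\text{and}\qquad\eu\big(\Hom(\mathcal V,D_{2,\Out})\big)\circ\kappa_2\Psi_1.$$

Both $\cM(\bv,\ud_1)$ and $\cM(\bv,\ud_2)$ are vector bundles over $\cM(\bv,(\bd_\In,0))$. We use this to identify $\cH'(\bv)$ with $\cH(\bv)$. Each Euler class is monic in the parameter that scales its outgoing framing, and the corresponding torus acts trivially on $\cM(\bv,(\bd_\In,0))$. So both Euler classes are invertible.

The maps $\kappa_k$ and $\Psi_k$ are defined without inverting $u$. Setting $u=0$ forgets the $\sA$-action, and then $\kappa_1$ and $\kappa_2$ both become the pullback to $\cM(\bv,(\bd_\In,0))$. Hence
$$\kappa_1\Psi_2\equiv\kappa_2\Psi_2=\id,\qquad\kappa_2\Psi_1\equiv\kappa_1\Psi_1=\id\pmod u.$$
So both operators have nonzero determinant.
\end{proof}

\begin{Theorem}\label{thm irr}
For every symmetric quiver with potential and every framing with $\mu\leqslant0$, the space $\cH$ is an irreducible $\mathsf Y_\mu(Q,\sW)$-module over $\bF$.
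\end{Theorem}

\begin{proof}
Let $\cU\subset\cH$ be a nonzero submodule. The coefficients in $s$ and $u^{-1}$ of the matrix elements of $\sR$ preserve $\cU$. So $\sR$ preserves $\cH'\otimes\cU$ over $\bF(s,u)$.

Take $0\neq x=\sum x_\bv\in\cU$, and let $\bv$ be maximal with $x_\bv\neq0$. Only $x_\bv$ contributes to the component of $\sR(|0\rangle\otimes x)$ in $\cH'(\bv)\otimes\cH$. By Proposition \ref{prop corner}(1), this component is a nonzero vector of $\cH'(\bv)\otimes|0\rangle$. Hence $|0\rangle\in\cU$.

The generators are homogeneous, so we may replace $\cU$ by the graded submodule $\bigoplus_\bv\cU\cap\cH(\bv)$. It still contains $|0\rangle$. The part of $\cH'\otimes\cU$ of a given total dimension vector is finite-dimensional and is preserved by the invertible operator $\sR$. It is therefore preserved by $\sR^{-1}$.

Apply $\sR^{-1}$ to $\cH'(\bv)\otimes|0\rangle$ and take the component in $|0\rangle\otimes\cH$. Proposition \ref{prop corner}(2) gives $\cH(\bv)\subset\cU$ for every $\bv$.
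\end{proof}

\appendix

\section{An example with non-injective specialization map}\label{app}

Let $Q$ have two vertices and arrows $a\colon1\to2$ and $b\colon2\to1$. Let $\sW=(ba)^k$ with $k\geqslant2$. Take $\bv=\bd=(1,1)$, and let $\sT$ be the framing torus. Then $X$ is a toric fourfold, and its cohomology is even.

There are three strata of rank one, for $\alpha=(1,0)$, $(0,1)$ and $(1,1)$. Each has $n_\alpha=2$. Formula \eqref{equ GW} reads
$$c_1(\mathcal V_1)\star\;=\;c_1(\mathcal V_1)\cup\;+\frac{z_1}{1-z_1}[Z_{(1,0)}]+\frac{z_1z_2}{1-z_1z_2}[Z_{(1,1)}].$$

Since $\sw$ is homogeneous, $H^\sT(X,\sw)$ is the cohomology of the pair $(X,\sw^{-1}(1))$ up to an even shift. Correspondences act compatibly on the long exact sequence of this pair. The fibre $\sw^{-1}(1)$ is the disjoint union of the $k$ varieties $\{ba=\zeta\}$ with $\zeta^k=1$. Each is a resolved conifold $\Tot(\mathcal O(-1)^{\oplus2}\to\bP^1)$, and $H^*_\sT(X)$ maps onto the diagonal copy of $H^*_\sT(\bP^1)$. Hence the odd part of $H^\sT(X,\sw)$ is
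$$\Q^{k-1}\otimes H^*_\sT(\bP^1).$$
It survives localization and is killed by $\mathsf{sp}$, so Theorem \ref{thm COZZ} says nothing about it.

The cycle $Z_{(1,0)}$ lies over $\{ba=0\}$, so it acts by zero on the odd part. The cycle $Z_{(1,1)}$ restricts to $\bP^1\times\bP^1$ on each conifold. Writing $h$ for the restriction of $c_1(\mathcal V_1)$, we find on each copy of $H^*_\sT(\bP^1)$
$$c_1(\mathcal V_1)\star\gamma=h\,\gamma+\frac{z_1z_2}{1-z_1z_2}\,\eu\big(\mathcal O(-1)^{\oplus2}\big)\int_{\bP^1}\gamma.$$

\end{document}
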